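\documentclass[12pt]{article}
\usepackage{amssymb,mathrsfs,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{\it Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\def\pp{\mathbb{P}}
\def\ee{\mathbb{E}}
\def\dd{{\rm d}}
\def\NN{\mathbb{N}}
\def\NR{\mathbb{R}}
\def\sD{{\mathscr D}}
\def\sS{{\mathscr S}}
\def\sF{{\mathscr F}}
\def\sW{{\mathscr W}}
\def\loc{L^1_{\rm loc}}
\def\qed{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\ind}{{\bf 1}}
\newcommand{\pr}[2]{\langle #1\,;#2\rangle}
\begin{document}
\title{A short proof of the spatial strong Markov property\\ of the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the heat equation on $\NR\times(0,\infty)$ with additive space-time white noise and zero initial value. Assing and Bichard proved that $x\mapsto(u(x,\cdot),\partial_xu(x,\cdot))$ is a stationary strong Markov process governed by a pathwise unique stochastic differential equation. We give a short proof of their theorem, with the same state space and filtration. After a sine transform in $t$, the covariance of $u$ satisfies the equation of a damped oscillator in $x$, which identifies the driving Wiener process by orthogonality. Pathwise uniqueness, uniqueness for the martingale problem and the strong Markov property then all follow from one deterministic lemma.
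\end{abstract}

\noindent
{\large KEY WORDS}\hspace{0.4cm}
stochastic heat equation, strong Markov property, sine transform, martingale problem

\section{Introduction}
The solution $u(x,t)$ of a parabolic stochastic partial differential equation (SPDE) is usually a Markov process in $t$. Across other lines, the classical substitute is the germ Markov property: the two sides are conditionally independent given the field in an infinitesimal neighbourhood of the line. Pitt \cite{P1971} gave a criterion for this property in the Gaussian case, and it was established for stochastic heat equations in \cite{NP1994,BK2008}.

Assing and Bichard \cite{AB2013} obtained a more precise result for
$$\partial_tu\,=\,\partial_x^2u+\partial_x\partial_tB\quad\mbox{in }\NR\times(0,\infty),\qquad u(\cdot,0)=0,$$
where $B$ is a Brownian sheet. Their main result, \cite[Thm.\ 3.17]{AB2013}, says that $(u,\partial_xu)$ is a stationary homogeneous strong Markov process in $x$, and that it is tied to an explicit martingale problem by a pathwise unique stochastic differential equation. They find the equation by enlargement of filtration, using martingale representation, the Clark-Ocone formula, Gaussian integration by parts and a weighted Stone-Weierstrass theorem. The strong Markov property is deduced from a modified version of a theorem of Ethier and Kurtz. We know of no other proof.

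This paper proves the theorem without any of these tools, and without using any result of \cite{AB2013}. The proof rests on the factorisation
\begin{equation}\label{factor}
1+K^4\,=\,(1+\sqrt2K+K^2)(1-\sqrt2K+K^2),
\end{equation}
which enters twice. First, the sine mode of $u$ with frequency $\tau$ has spectral density proportional to $(\zeta^4+\tau^2)^{-1}$ in $x$. At positive lags its covariance is therefore annihilated by the first factor, with $K=\tau^{-1/2}\partial_x$. This gives the stochastic differential equation. Second, the difference of two solutions is annihilated by the first factor with a certain Volterra operator $K$. Hence it is fixed by $-K^4$, and iteration shows that it vanishes.

Several of the ideas have a history. For scalar Gaussian processes, the link between spectral densities of this type, differential equations and the Markov property is due to Doob \cite{D1944}; see also \cite{DW1952}. Spectral descriptions of stochastic heat equations in the time variable are well known; see \cite{TX2015} for example. The use of exponential test functions in Proposition \ref{filt} is taken from \cite[Lemma 3.8]{AB2013}. Writing a pathwise unique solution as a measurable function of its initial value and noise goes back to Yamada and Watanabe \cite{YW1971}.

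Section \ref{notation} fixes the notation and states the textbook facts we need. Section \ref{results} contains the statements, in the following order:
\begin{itemize}
\item the covariance and the state space (Propositions \ref{cov} and \ref{state});
\item the filtration and the Wiener process (Propositions \ref{filt} and \ref{noise}), which also give the second SPDE found in \cite{AB2013} (Theorem \ref{spde});
\item deterministic uniqueness (Lemma \ref{unique}) and the main result (Theorem \ref{main}).
\end{itemize}
All proofs are in Section \ref{proofs}.

\section{Notation}\label{notation}
Let ${\cal Q}_+=\NR\times(0,\infty)$. Put $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$ and $p_t=0$ for $t\le0$. The letter $C$ denotes constants which may change from line to line. We write $\pr{f}{h}=\int_0^\infty fh\,\dd t$, and use the same bracket for dual pairings. For a function of $z\ge0$ with values in a Banach space, $(If)_z=\int_0^zf_y\,\dd y$.

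Functions on $(0,\infty)$ are identified with their odd extensions to $\NR$. Let $\sS$ be the space of odd Schwartz functions and $\sD=C_c^\infty((0,\infty))\subset\sS$. The sine transform
$$\hat h(\tau)\,=\,\sqrt{2/\pi}\int_0^\infty h(t)\sin(\tau t)\,\dd t$$
is a unitary involution of $L^2=L^2(0,\infty)$ and preserves $\sS$. Define
$$\Lambda^j=(-\partial_t^2)^{j/4}\quad\mbox{by}\quad\widehat{\Lambda^jh}=\tau^{j/2}\hat h,
\qquad\mbox{and}\qquad\sS_0=\{h\in\sS:\hat h\in\sD\}.$$
Note that $\Lambda\sS_0=\sS_0$. For $k=0,1,\dots$,
\begin{equation}\label{decay}
\sup_{t\ge0}\,(1+t)^2|\partial_t^k\Lambda h(t)|\quad\mbox{and}\quad
\sup_{t\ge0}\,(1+t)^3|\Lambda^2h(t)|
\end{equation}
are continuous seminorms on $\sS$. Indeed, $\pm\partial_t^k\Lambda h$ is the sine or cosine transform of $f=\tau^{k+1/2}\hat h$. As $\hat h(0)=0$, we have $f(0)=f'(0)=0$ and $f''\in L^1$, so we can integrate by parts twice. For $f=\tau\hat h$, three integrations by parts give
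\begin{equation}\label{parts}
t^3\int_0^\infty f(\tau)\sin(\tau t)\,\dd\tau\,=\,-f''(0)-\int_0^\infty f'''(\tau)\cos(\tau t)\,\dd\tau.
\end{equation}

The state space is that of \cite{AB2013}. Fix any
$$3/2<\alpha\le3,\qquad\beta>1/4,\qquad0<\varepsilon<1/2.$$
Let $\bar E_1=L^1((0,\infty),(1+t)^{-\alpha}\dd t)$, and let $E_1$ be its subspace of continuous functions on $[0,\infty)$ which vanish at $0$. (In \cite{AB2013} the same norm is written as the dual of a weighted supremum norm.) Let $\mathfrak w\ge1+|\cdot|^{1/2+\varepsilon}$ be a smooth function on $\NR$, with equality outside a bounded set. Let $H$ be the Hilbert space of odd $h$ with
$\|h\|_H=\|\mathfrak wh\|_{H_\beta}<\infty$, where $H_\beta$ is the $L^2$-Sobolev space of order $\beta$ on $\NR$. The embeddings $\sS\subset H\subset L^1\cap L^2$ are continuous and dense. Put
$$E_2=H',\qquad E=E_1\times E_2,\qquad\bar E=\bar E_1\times E_2.$$
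Then $\bar E$ is a separable Banach space. By (\ref{decay}), $\Lambda:\sS\to H$ is continuous, and
$$b(\phi,h)\,=\,\pr{\phi_1}{\Lambda^2h}+\sqrt2\,\pr{\phi_2}{\Lambda h},\qquad\phi=(\phi_1,\phi_2),$$
is a continuous bilinear form on $\bar E\times\sS$. It will be the drift.

Besides basic stochastic calculus \cite{KS1991}, we use three standard facts.
\begin{itemize}
\item[(F1)] A centred Gaussian process $(Z_x)_{x\in\NR}$ in a separable Hilbert space with $\ee\|Z_x-Z_y\|^2\le C|x-y|^\gamma$ for some $\gamma>0$ has a continuous version. This is Kolmogorov's criterion combined with the equivalence of Gaussian moments.
\item[(F2)] A distribution supported at $0$ is a finite linear combination of derivatives of Dirac's measure $\delta$ \cite[Thm.\ 2.3.4]{H1990}. Thus a continuous linear form on $\sS$ which vanishes on $\sD$ is a finite linear combination of $h'(0),h'''(0),\dots$
\item[(F3)] A continuous injection between Polish spaces maps Borel sets to Borel sets (Lusin-Souslin, \cite[Thm.\ 15.1]{K1995}). In particular, its range is Borel and its inverse is Borel measurable.
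\end{itemize}

\section{Results}\label{results}
Let $B$ be a Brownian sheet on $\NR\times[0,\infty)$, defined on a complete probability space $(\Omega,{\cal F},\pp)$. Write $B(f)$ for the Wiener integral of $f\in L^2({\cal Q}_+)$. The solution of the stochastic heat equation is
$$U(x,t)\,=\iint_{{\cal Q}_+}p_{t-s}(x-y)\,B(\dd y,\dd s).$$
By \cite[Ch.\ 3]{W1986}, we may take $U$ continuous on the closure of ${\cal Q}_+$, and
\begin{equation}\label{weak}
\iint_{{\cal Q}_+}U\,(\partial_x^2+\partial_t)f\,\dd x\dd t\,=\,-B(f)\quad\mbox{a.s.},\qquad f\in C_c^\infty({\cal Q}_+).
\end{equation}
Put $U_x=U(x,\cdot)$. The spatial derivative is defined, as in \cite{AB2013}, by
$$V_x(h)\,=\iint_{{\cal Q}_+}\Big[\int_0^\infty p'_{t-s}(x-y)h(t)\,\dd t\Big]B(\dd y,\dd s),\qquad h\in\sD.$$

We start with the covariance of $U$. Let
$$c(x)=\tfrac12\,e^{-|x|/\sqrt2}\cos\Big(\frac{|x|}{\sqrt2}-\frac\pi4\Big),\qquad
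c_\tau(x)=\tau^{-3/2}c(\sqrt\tau\,x),\quad\tau>0.$$
For $x\ge0$ we have $c(x)=\frac12{\rm Re}\,e^{\lambda x-{\bf i}\pi/4}$, where $\lambda=e^{3\pi{\bf i}/4}$ is a root of $\lambda^2+\sqrt2\lambda+1$. Hence $c'(0)=0$ and $c'''(0+)=1/2$, the functions $c,c',c''$ are bounded and Lipschitz on $\NR$, and
\begin{equation}\label{osc}
c_\tau''+\sqrt{2\tau}\,c_\tau'+\tau c_\tau\,=\,0\quad\mbox{on }[0,\infty).
\end{equation}

\begin{prop}\label{cov}
For $x,y\in\NR$ and $s,t\ge0$,
$$\ee\,U(x,t)U(y,s)\,=\,\frac2\pi\int_0^\infty c_\tau(x-y)\sin(\tau t)\sin(\tau s)\,\dd\tau.$$
\end{prop}

This formula gives paths which are continuous in the norm of $E$, so a single version serves for everything below.

\begin{prop}\label{state}
The process $R_x=(U_x,V_x)$, $x\in\NR$, has a version which is a continuous stationary centred Gaussian process in $E$. For $x\le x'$ and $h\in\sD\cup\Lambda\sD$,
\begin{equation}\label{first}
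\pr{U_{x'}-U_x}{h}\,=\int_x^{x'}\pr{V_y}{h}\,\dd y\quad\mbox{a.s.}
\end{equation}
\end{prop}

Fix $x_0\in\NR$. Let ${\cal F}_x$ be generated by the null sets and the noise to the left of $x$, that is, by all $B(f)$ with $f$ supported in $(-\infty,x]\times[0,\infty)$.\footnote{This is ${\cal F}_{(-\infty,x]}$ in \cite{AB2013}. For $x<0$ it has to be understood as generated by increments of $B$, since that paper uses its independence of the noise to the right of $x$.} The theorem of Assing and Bichard refers to the enlarged filtration
$$\tilde{\cal F}_x\,=\,{\cal F}_x\vee\sigma(U_{x_0}),\qquad x\ge x_0.$$
This turns out to be the natural filtration of $U$. Let ${\cal G}_x$ be generated by the null sets and $\{U_y:y\le x\}$.

\begin{prop}\label{filt}
The process $R$ is adapted to $({\cal G}_x)$, and $\tilde{\cal F}_x={\cal G}_x$ for all $x\ge x_0$.
\end{prop}

Independence of $\tilde{\cal F}_x$ can therefore be checked by computing covariances with $U$. We define the new noise by the equation it is meant to drive:
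\begin{equation}\label{defN}
N_x(h)\,=\,\pr{V_0-V_x}{h}-\int_0^xb(R_y,h)\,\dd y,\qquad x\in\NR,\ h\in\sD.
\end{equation}
By construction, $N$ is a continuous process with values in $\sD'$.

\begin{prop}\label{noise}
For $x\le x'$ and $h\in\sD$, the increment $N_{x'}(h)-N_x(h)$ is ${\cal G}_{x'}$-measurable, independent of ${\cal G}_x$, and centred Gaussian with variance $(x'-x)\pr hh$.
\end{prop}

As a by-product we recover \cite[Thm.\ 3.11]{AB2013}, which is not needed for the main result.

\begin{theo}\label{spde}
There is a Brownian sheet $\tilde B$ on $(\Omega,{\cal F},\pp)$ such that
$(\partial_x^2+\sqrt2\,\partial_x\Lambda+\Lambda^2)U=\partial_x\partial_t\tilde B$. That is, almost surely, for all $f\in C_c^\infty({\cal Q}_+)$,
$$\iint_{{\cal Q}_+}U\,(\partial_x^2-\sqrt2\,\partial_x\Lambda+\Lambda^2)f\,\dd x\dd t
\,=\iint_{{\cal Q}_+}\tilde B\,\partial_x\partial_tf\,\dd x\dd t,$$
and both integrals converge absolutely.
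\end{theo}

We now formulate the stochastic differential equation and the martingale problem. A {\it Wiener process} for a filtration $(\sF_z)_{z\ge0}$ is an adapted $\sD'$-valued process $\sW$ such that each $\sW(h)$ is an $(\sF_z)$-Brownian motion started at $0$ with variance $z\pr hh$. The equation
$$\dd u_z=v_z\,\dd z,\qquad
\dd v_z=-\big[(-\partial_t^2)^{1/2}u_z+\sqrt2\,(-\partial_t^2)^{1/4}v_z\big]\dd z-\dd\sW_z$$
for $Y=(u,v)$ means that, for each $z\ge0$ and $h\in\sD$, almost surely,
\begin{equation}\label{sde}
\pr{u_z-u_0}{h}=\int_0^z\pr{v_y}{h}\,\dd y,\qquad
\pr{v_z-v_0}{h}=-\int_0^zb(Y_y,h)\,\dd y-\sW_z(h).
\end{equation}
Let ${\bf A}$ be the set of pairs $(F,G)$ of functions on $E$ of the form
\begin{align*}
F(\phi)&=f\big(\pr{\phi_1}{h_1},\dots,\pr{\phi_1}{h_n},\pr{\phi_2}{k_1},\dots,\pr{\phi_2}{k_n}\big),\\
G(\phi)&=\sum_i\partial_if\,\pr{\phi_2}{h_i}-\sum_i\partial_{n+i}f\;b(\phi,k_i)
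+\frac12\sum_{i,j}\partial_{n+i}\partial_{n+j}f\,\pr{k_i}{k_j},
\end{align*}
where $f\in C_b^\infty(\NR^{2n})$, $h_i,k_i\in\sD$, and the derivatives have the same arguments as $f$. The following is \cite[Def.\ 3.15]{AB2013}.

\begin{defi}\rm\label{mp}
An $(\sF_z)$-progressively measurable process $Y=(u,v)$ in $E$ {\it solves the martingale problem for ${\bf A}$} if
\begin{itemize}
\item[(a)] $\pr{u_z}h$ and $\pr{v_z}h$ are continuous in $z$ for every $h\in\sD$;
\item[(b)] $u_z(t)$ is jointly continuous on $[0,\infty)^2$;
\item[(c)] $\ee\int_0^z\|Y_y\|_E\,\dd y<\infty$ for every $z$;
\item[(d)] $F(Y_z)-F(Y_0)-\int_0^zG(Y_y)\,\dd y$ is an $(\sF_z)$-martingale for every $(F,G)\in{\bf A}$.
\end{itemize}
\end{defi}
By a {\it solution of} (\ref{sde}) we mean a progressively measurable process in $E$ which satisfies (a)--(c) and (\ref{sde}), for a Wiener process $\sW$ of the same filtration.

Since the noise is additive, uniqueness is a deterministic question. Fix a sequence $(g_j)$ in $\sD$ which is dense in $\sD$ for the topology of $\sS$.

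\begin{lemma}\label{unique}
Let $Y=(u,v)\in\loc([0,\infty);\bar E)$ satisfy
\begin{equation}\label{hom}
\pr{u-Iv}{g_j}=0\quad\mbox{and}\quad\pr{v}{g_j}+b(IY,g_j)=0
\end{equation}
almost everywhere, for every $j$. Then $Y=0$ almost everywhere.
\end{lemma}

We can now state the main result, which contains \cite[Thm.\ 3.17]{AB2013}.

\begin{theo}\label{main}
Let $X_z=(U_{x_0+z},V_{x_0+z})$, $z\ge0$, with the filtration $(\tilde{\cal F}_{x_0+z})$.
\begin{itemize}
\item[(i)] $X$ is stationary, has continuous paths in $E$, and is a solution of (\ref{sde}).
\item[(ii)] A process solves the martingale problem for ${\bf A}$ if and only if it is a solution of (\ref{sde}). In particular, $X$ solves the martingale problem.
\item[(iii)] Let $(u,v)$ and $(\bar u,\bar v)$ be solutions of (\ref{sde}) with the same initial value and Wiener process. Almost surely, for all $z$, we have $u_z=\bar u_z$, and $v_z=\bar v_z$ on $\sD$. If $\sD$ separates the points of $E_2$, the two solutions are therefore indistinguishable in $E$. In that case, the initial law of a solution of the martingale problem also determines its finite-dimensional distributions.
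\item[(iv)] $X$ is a homogeneous strong Markov process: there are probability kernels $P_y$, $y\ge0$, on $E$ such that, for every stopping time $\xi$ and Borel set $\Gamma\subseteq E$,
$$\pp[X_{\xi+y}\in\Gamma\,|\,\tilde{\cal F}_{x_0+\xi}]\,=\,P_y(X_\xi,\Gamma)\quad\mbox{a.s. on }\{\xi<\infty\}.$$
\end{itemize}
\end{theo}

\begin{rem}\rm
\begin{itemize}
\item[(i)] That the test functions separate points is assumed in \cite{AB2013}, in the definition of the cylinder functions. It holds exactly when $\beta\le3/2$. Indeed, by (F2), the elements of $E_2$ vanishing on $\sD$ are the combinations of $\delta',\delta''',\dots$ which lie in $H_{-\beta}$. Their Fourier transforms are odd polynomials $q$ with $\int|q|^2(1+\tau^2)^{-\beta}\dd\tau<\infty$, and such a $q\ne0$ exists only for $\beta>3/2$. In that case, adding $\delta'$ to $v_z$ at $z=1$ turns one solution into another, so the assumption cannot be dropped.
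\item[(ii)] The drift is shown to be well defined for $\alpha<2$ in \cite[Rem.\ 3.10]{AB2013}. Our bound $\alpha\le3$ cannot be relaxed: by (\ref{parts}), $\Lambda^2h$ decays exactly like $t^{-3}$ when $\hat h'(0)\ne0$, so $b$ is not defined on $E\times\sD$ for $\alpha>3$.
\end{itemize}
\end{rem}

\section{Proofs}\label{proofs}
{\it Proof of} {\bf Proposition \ref{cov}}.
By the isometry of the Wiener integral, the covariance is
$$\int_0^{t\wedge s}p_{t+s-2r}(x-y)\,\dd r
\,=\,\frac1{2\pi}\int_\NR e^{{\bf i}\zeta(x-y)}\,
\frac{e^{-\zeta^2|t-s|}-e^{-\zeta^2(t+s)}}{2\zeta^2}\,\dd\zeta.$$
Since $e^{-a|t|}/(2a)=\pi^{-1}\int_0^\infty\cos(\tau t)(a^2+\tau^2)^{-1}\dd\tau$ for $a>0$, the last fraction equals
$$\frac2\pi\int_0^\infty\frac{\sin(\tau t)\sin(\tau s)}{\zeta^4+\tau^2}\,\dd\tau.$$
By residues, $(2\pi)^{-1}\int_\NR e^{{\bf i}\zeta x}(\zeta^4+\tau^2)^{-1}\dd\zeta=c_\tau(x)$. It remains to exchange the two integrals. This is allowed because, by Cauchy-Schwarz and scaling,
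\begin{equation}\label{abs}
\int_0^\infty\tau^{-3/2}|\sin(\tau t)\sin(\tau s)|\,\dd\tau\,\le\,C(ts)^{1/4}.
\end{equation}
\qed

\noindent
{\it Proof of} {\bf Proposition \ref{state}}.
We begin with $U$. Proposition \ref{cov} gives $\ee\,U(x,t)^2=C\sqrt t$ and
$$\ee\,|U(x,t)-U(y,t)|^2\,\le\,C\int_0^\infty\tau^{-3/2}\big(1\wedge\tau|x-y|^2\big)\,\dd\tau\,\le\,C|x-y|.$$
As $\alpha>3/2$, (F1) provides a continuous version of $x\mapsto U_x$ in $L^2((1+t)^{-\alpha}\dd t)$, a space which embeds continuously in $\bar E_1$. Almost surely this version agrees with the jointly continuous field $U$ at all rational $x$, hence at all $x$. So $x\mapsto U_x$ is continuous in $E_1$.

Suppose $(1+t)^{1/4}h$ and $(1+t)^{1/4}k$ are integrable. By (\ref{abs}) and Fubini's theorem,
\begin{equation}\label{UU}
\ee\,\pr{U_x}h\pr{U_y}k\,=\int_0^\infty c_\tau(x-y)\,\hat h\hat k\,\dd\tau.
\end{equation}
Also, since the isometry $B$ commutes with Bochner integrals,
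\begin{equation}\label{kernel}
\pr{U_x}h=B\big(\kappa_h(x-\cdot,\cdot)\big)\quad\mbox{a.s.},\qquad
\kappa_h(y,s)=\int_0^\infty p_r(y)h(s+r)\,\dd r.
\end{equation}

We turn to $V$. Let $h\in\sD$. The $L^2(\NR)$-norms of $p_r$ and $p_r'$ are $Cr^{-1/4}$ and $Cr^{-3/4}$, so $\kappa_h$ and $\partial_y\kappa_h$ belong to $L^2({\cal Q}_+)$. Hence $x\mapsto\pr{U_x}h$ is continuously differentiable in $L^2(\Omega)$, with derivative $V_x(h)$. Differentiating (\ref{UU}), we get for $h,k\in\sD$
\begin{align}
\ee\,V_x(h)\pr{U_y}k&=\int_0^\infty c_\tau'(x-y)\,\hat h\hat k\,\dd\tau,\label{VU}\\
\ee\,V_x(h)V_y(h)&=-\int_0^\infty c_\tau''(x-y)\,\hat h^2\,\dd\tau.\label{VV}
\end{align}
In particular,
$$\ee\,V_x(h)^2\,=\,C\int_0^\infty\tau^{-1/2}\hat h^2\,\dd\tau\,\le\,C\big(\|h\|_{L^1}^2+\|h\|_{L^2}^2\big).$$
So $V_x(h)$ extends by continuity to $h\in L^1\cap L^2$, and (\ref{VU}), (\ref{VV}) persist.

For $h\in H$, write $h=\mathfrak w^{-1}\cdot\mathfrak wh$. Both factors are in $H_\beta$, the first because it and all its derivatives are square integrable. Up to a constant, $\hat h$ is the convolution of their Fourier transforms. The inequality $1+|\tau|\le(1+|\sigma|)(1+|\tau-\sigma|)$ and Cauchy-Schwarz thus give $|\hat h(\tau)|\le C(1+\tau)^{-\beta}\|h\|_H$. Equivalently, for an orthonormal basis $(e_n)$ of $H$,
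$$\sum_n\hat e_n(\tau)^2\,\le\,C(1+\tau)^{-2\beta}.$$
Choose $0<\gamma<1\wedge(4\beta-1)$. As $c''$ is bounded and Lipschitz, (\ref{VV}) yields
\begin{align*}
\sum_n\ee\,V_x(e_n)^2&\le C\int_0^\infty\tau^{-1/2}(1+\tau)^{-2\beta}\,\dd\tau,\\
\sum_n\ee\,|V_x(e_n)-V_y(e_n)|^2&\le C|x-y|^\gamma\int_0^\infty\tau^{(\gamma-1)/2}(1+\tau)^{-2\beta}\,\dd\tau,
\end{align*}
and both integrals are finite. Let $(e_n^*)$ be the dual basis. By (F1), the Gaussian process $\sum_nV_x(e_n)e_n^*$ has a continuous version $V_x$ in $E_2$. It satisfies $\pr{V_x}h=V_x(h)$ a.s.\ for every $h\in H$.

The process $R$ is centred Gaussian and its covariances depend only on $x-y$, so it is stationary. Equation (\ref{first}) holds for $h\in\sD$ because $V_x(h)$ is the derivative of $\pr{U_x}h$. Both of its sides are continuous in $h$, with values in $L^2(\Omega)$, for the norm $\|(1+t)h\|_{L^2}$. By (\ref{decay}), it therefore extends to $\Lambda\sD$.
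\qed

\noindent
{\it Proof of} {\bf Proposition \ref{filt}}.
For $h\in\sD$, the variable $V_x(h)$ is the left derivative of $\pr{U_x}h$, hence ${\cal G}_x$-measurable. This passes to all $h\in H$ by continuity, so $R$ is adapted.

Let $x\ge x_0$. Applying (\ref{weak}) to functions supported in $(-\infty,x)\times(0,\infty)$ shows that ${\cal F}_x\subseteq{\cal G}_x$. Hence $\tilde{\cal F}_x\subseteq{\cal G}_x$.

Conversely, let $y\le x$ and $\nu>0$. By (\ref{kernel}),
$$L_\nu(y):=\int_0^\infty e^{-\nu t}U(y,t)\,\dd t
\,=\,\frac1{2\sqrt\nu}\iint_{{\cal Q}_+}e^{-\nu s-\sqrt\nu|r-y|}\,B(\dd r,\dd s).$$
The integrand of $L_\nu(y)-e^{\sqrt\nu(y-x_0)}L_\nu(x_0)$ vanishes for $r>x$. This difference is thus ${\cal F}_x$-measurable, and $L_\nu(y)$ is $\tilde{\cal F}_x$-measurable. Now let $Z\in L^2(\Omega)$ be orthogonal to $L^2(\tilde{\cal F}_x)$. The continuous function $t\mapsto\ee\,ZU(y,t)=O(t^{1/4})$ has zero Laplace transform, so it vanishes. Therefore $U(y,t)\in L^2(\tilde{\cal F}_x)$ for all $t$.
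\qed

\noindent
{\it Proof of} {\bf Proposition \ref{noise}}.
The increment is ${\cal G}_{x'}$-measurable because $R$ is adapted and continuous. Let $y\le x$ and $k\in\sD$. By (\ref{decay}), we may use (\ref{UU}) with $\Lambda^2h$ and (\ref{VU}) with $\Lambda h$ in place of $h$. This gives
$$\ee\,\big(N_{x'}(h)-N_x(h)\big)\pr{U_y}k
=-\int_0^\infty\hat h\hat k\int_{x-y}^{x'-y}\big(c_\tau''+\sqrt{2\tau}\,c_\tau'+\tau c_\tau\big)(r)\,\dd r\,\dd\tau,$$
which is zero by (\ref{osc}). All variables involved are jointly centred Gaussian, and the $\pr{U_y}k$ generate ${\cal G}_x$ up to null sets. So the increment is independent of ${\cal G}_x$.

By stationarity, the variance $m(\eta)$ of $N_{x+\eta}(h)-N_x(h)$ does not depend on $x$. By independence, $m$ is additive. As $\eta\downarrow0$, the drift contributes $O(\eta)$ to the $L^2(\Omega)$-norm of the increment. By (\ref{VV}) and dominated convergence,
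$$\frac{\ee\,\pr{V_\eta-V_0}h^2}{\eta}
\,=\,2\int_0^\infty\frac{c''(\sqrt\tau\,\eta)-c''(0)}{\sqrt\tau\,\eta}\,\hat h^2\,\dd\tau
\;\longrightarrow\;2c'''(0+)\pr hh\,=\,\pr hh.$$
Hence $m(\eta)=\lim_nn\,m(\eta/n)=\eta\pr hh$ for all $\eta$.
\qed

\noindent
{\it Proof of} {\bf Theorem \ref{spde}}.
By Proposition \ref{noise}, $N_x(h)$ extends continuously to $h\in L^2$, and the continuous version of $\tilde B_{xt}=-N_x(\ind_{[0,t]})$ is a Brownian sheet. For $h\in\sD$ we have $h=-\int_0^\infty\ind_{[0,t]}h'(t)\,\dd t$, so $N_x(h)=\int_0^\infty\tilde B_{xt}h'(t)\,\dd t$ a.s.

Integrate (\ref{defN}) against $\varphi'(x)$, where $\varphi\in C_c^\infty(\NR)$, and integrate by parts using (\ref{first}) for $h$ and $\Lambda h$. This gives the claimed identity for $f=\varphi\otimes h$, almost surely. By (\ref{decay}) and Proposition \ref{state} with $\alpha=2$, both sides of the identity converge absolutely and are pathwise continuous in $f$. Countably many products $\varphi\otimes h$ span a dense subspace of $C_c^\infty({\cal Q}_+)$, and the theorem follows.
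\qed

\noindent
{\it Proof of} {\bf Lemma \ref{unique}}.
The function $IY$ also satisfies (\ref{hom}), and it suffices to show that it vanishes. So we may assume that $Y$ is continuous in $\bar E$. Then (\ref{hom}) holds at every $z$, and with any $h\in\sD$ in place of $g_j$.

First, we pass from $\sD$ to the $\Lambda$-invariant class $\sS_0$. Fix $z$ and consider the continuous linear forms on $\sS$
$$S(h)=\pr{(I^2v)_z-(Iu)_z}h,\qquad T(h)=\pr{u_z}h+b\big((I^2Y)_z,h\big).$$
Integrating (\ref{hom}) shows that both vanish on $\sD$. Let $h\in\sS_0$ and write $h_n=h(n\,\cdot)$, so that $\Lambda^jh_n=n^{j/2}(\Lambda^jh)_n$. By (F2), $T(h_n)$ is a finite linear combination of $n,n^3,\dots$, and $S(\Lambda h_n)$ is one of $n^{3/2},n^{7/2},\dots$ On the other hand, $v$ cancels in
\begin{multline}\label{scale}
T(h_n)-\sqrt2\,S(\Lambda h_n)\\
=\,\pr{u_z}{h_n}+\sqrt{2n}\,\pr{(Iu)_z}{(\Lambda h)_n}+n\,\pr{(I^2u)_z}{(\Lambda^2h)_n}.
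\end{multline}
For $k\in\sS$, the functions $k_n$ are bounded by $C(1+t)^{-\alpha}$ and tend to zero pointwise. By dominated convergence, the three brackets tend to zero, so (\ref{scale}) is $o(n)$. All coefficients of the two linear combinations must therefore vanish. Taking $n=1$, we conclude that $T$ and $S$ vanish on $\sS_0=\Lambda\sS_0$.

Second, we iterate. For $z\ge0$ and $h\in\sS_0$, put
$$a(z,h)=\pr{u_z}h,\qquad(Ka)(z,h)=\int_0^za(y,\Lambda h)\,\dd y.$$
Then (\ref{scale}) with $n=1$ reads $(1+\sqrt2K+K^2)a=0$. By (\ref{factor}), $a=-K^4a$. Hence, for all $m\ge1$,
$$|a(z,h)|\,=\,|K^{4m}a(z,h)|\,\le\,\frac{z^{4m}}{(4m)!}\;\sup_{y\le z}\|u_y\|_{\bar E_1}\;\sup_{t\ge0}\,(1+t)^3|\Lambda^{4m}h(t)|.$$
Since $\hat h\in\sD$, formula (\ref{parts}) with $f=\tau^{2m}\hat h$ bounds the last supremum by $C^m$, where $C$ depends only on $h$. Letting $m\to\infty$ gives $a=0$. As $S$ vanishes on $\sS_0$, so does $(I^2v)_z$.

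Finally, apply (F2) to the form $k\mapsto\pr{(I^2v)_z}{\hat k}$. It shows that $(I^2v)_z$ acts on $\sS$ as an odd polynomial $q$. Take $h\in\sD$ with $\int_0^\infty h\,\dd t=1$, and let $h^{r}\in\sD$ be its translate by $r>0$. Then
$$|\pr q{h^{r}}|\,\le\,C\|h^{r}\|_H\,=\,O(r^{1/2+\varepsilon})\,=\,o(r),\qquad r\to\infty,$$
which forces $q=0$. Since $\sS$ is dense in $H$ and $z$ was arbitrary, $I^2v=0$. So $v=0$, and $u=0$ by (\ref{hom}).
\qed

\noindent
{\it Proof of} {\bf Theorem \ref{main}}.
(i) By Propositions \ref{state} and \ref{filt}, $X$ is stationary, continuous and adapted, hence progressively measurable. Conditions (a) and (b) are clear, and (c) holds because $\ee\|X_z\|_E$ is finite and constant. By Propositions \ref{filt} and \ref{noise}, $\tilde W_z=N_{x_0+z}-N_{x_0}$ is a Wiener process for $(\tilde{\cal F}_{x_0+z})$. Equations (\ref{first}) and (\ref{defN}) give (\ref{sde}) with $\sW=\tilde W$.

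(ii) For a solution of (\ref{sde}), It\^o's formula writes the process in (d) as a sum of Brownian integrals with bounded integrands, so it is a martingale.

Conversely, let $Y$ solve the martingale problem. Define $\sW$ by the second equation of (\ref{sde}). It is adapted, takes values in $\sD'$, and each $\sW(h)$ is continuous. Apply (d) to $f(\pr{\phi_i}h)$, $i=1,2$, where $f(x)$ equals $x$ or $x^2$ on $[-n,n]$, and stop when the argument of $f$ leaves $(-n,n)$. The usual comparison of the two martingales (see the proof of \cite[Prop.\ 5.4.6]{KS1991}) shows that $\pr{u-u_0-Iv}h$ and $\sW(h)$ are continuous local martingales with quadratic variations $0$ and $z\pr hh$. The first is therefore zero, and the second is a Brownian motion by L\'evy's theorem.

(iii) Let ${\mathbb W}=\loc([0,\infty))^\NN$, and define
\begin{gather*}
J:\bar E\times\loc([0,\infty);\bar E)\to\bar E\times{\mathbb W}\times{\mathbb W},\\
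J(\phi,Y)=\Big(\phi,\ \big(\pr{u-\phi_1-Iv}{g_j}\big)_j,\ \big(\pr{\phi_2-v}{g_j}-b(IY,g_j)\big)_j\Big),
\end{gather*}
where $Y=(u,v)$. This is a continuous linear map between separable Fr\'echet spaces, and it is injective by Lemma \ref{unique}. Let $\Phi(\phi,w)$ be the second component of $J^{-1}(\phi,0,w)$, and zero if $(\phi,0,w)$ is not in the range of $J$. By (F3), $\Phi$ is Borel measurable.

Identify a Wiener process $\sW$ with the random element $(\sW(g_j))_j$ of ${\mathbb W}$. By (c), a solution $Y$ of (\ref{sde}) has paths in $\loc([0,\infty);\bar E)$, and (\ref{sde}) says that $J(Y_0,Y)=(Y_0,0,\sW)$. Hence
\begin{equation}\label{solmap}
Y\,=\,\Phi(Y_0,\sW)\quad\mbox{in }\loc([0,\infty);\bar E),\quad\mbox{a.s.}
\end{equation}
Two solutions with the same data thus agree for almost every $z$. Conditions (a) and (b) then give the asserted equalities for every $z$.

Moreover, $Y_0$ is independent of $\sW$, and the law of $\sW$ is prescribed. By (\ref{solmap}) and (a), the law of $Y_0$ therefore determines the joint law of all $\pr{u_z}{g_j}$ and $\pr{v_z}{g_j}$. If $\sD$ separates the points of $E_2$, the functionals $\pr{\phi_i}{g_j}$ inject $\bar E$ continuously into $\NR^\NN$. By (F3), they generate its Borel $\sigma$-algebra. Together with (ii), this proves the last assertion.

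(iv) The space $E_1$ becomes Polish when locally uniform convergence is added to its topology. So $E$ is a Borel subset of $\bar E$, by (F3). Put
$$\Phi_y(\phi,w)\,=\,\lim_{n\to\infty}n\int_y^{y+1/n}\Phi(\phi,w)_z\,\dd z$$
if the limit exists in $\bar E$ and belongs to $E$, and $\Phi_y(\phi,w)=0$ otherwise. Then $\Phi_y$ is Borel measurable, and $P_y(\phi,\Gamma)=\pp(\Phi_y(\phi,\tilde W)\in\Gamma)$ is a probability kernel on $E$.

Let $\xi$ be a finite stopping time. By the strong Markov property of Brownian motion, $\tilde W^\xi=\tilde W_{\xi+\cdot}-\tilde W_\xi$ has the law of $\tilde W$ and is independent of $\tilde{\cal F}_{x_0+\xi}$. By continuity, $X$ almost surely satisfies (\ref{sde}) for all $z$ and all $g_j$ simultaneously. Subtracting the equations at $\xi$ from those at $\xi+z$ gives $J(X_\xi,X_{\xi+\cdot})=(X_\xi,0,\tilde W^\xi)$. As $X$ is continuous in $E$, it follows that
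$$X_{\xi+y}\,=\,\Phi_y(X_\xi,\tilde W^\xi)\quad\mbox{a.s.}$$
Since $X_\xi$ is $\tilde{\cal F}_{x_0+\xi}$-measurable, this proves the claim for finite $\xi$. For general $\xi$, apply it to $\xi\wedge n$ on the event $\{\xi\le n\}$ and let $n\to\infty$.
\qed

\begin{thebibliography}{99}
\bibitem{AB2013} S.\ Assing and J.\ Bichard: On the spatial dynamics of the solution to the stochastic heat equation. {\it Electron.\ J.\ Probab.} {\bf 18} (2013), no.\ 70, 1--32. Statement numbers refer to arXiv:1305.3325.
\bibitem{BK2008} R.\ Balan and D.\ Kim: The stochastic heat equation driven by a Gaussian noise: germ Markov property. arXiv:0806.1898 (2008).
\bibitem{DW1952} C.L.\ Dolph and M.A.\ Woodbury: On the relation between Green's functions and covariances of certain stochastic processes and its application to unbiased linear prediction. {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 72} (1952), 519--550.
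\bibitem{D1944} J.L.\ Doob: The elementary Gaussian processes. {\it Ann.\ Math.\ Statist.} {\bf 15} (1944), 229--282.
\bibitem{H1990} L.\ H\"ormander: {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed. Springer, 1990.
\bibitem{KS1991} I.\ Karatzas and S.E.\ Shreve: {\it Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.
\bibitem{K1995} A.S.\ Kechris: {\it Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{NP1994} D.\ Nualart and E.\ Pardoux: Markov field properties of solutions of white noise driven quasi-linear parabolic PDEs. {\it Stochastics Stochastics Rep.} {\bf 48} (1994), 17--44.
\bibitem{P1971} L.D.\ Pitt: A Markov property for Gaussian processes with a multidimensional parameter. {\it Arch.\ Rational Mech.\ Anal.} {\bf 43} (1971), 367--391.
\bibitem{TX2015} C.A.\ Tudor and Y.\ Xiao: Sample paths of the solution to the fractional-colored stochastic heat equation. arXiv:1501.06828 (2015).
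\bibitem{W1986} J.B.\ Walsh: An introduction to stochastic partial differential equations. In: {\it \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math.\ 1180, Springer, 1986, 265--439.
\bibitem{YW1971} T.\ Yamada and S.\ Watanabe: On the uniqueness of solutions of stochastic differential equations. {\it J.\ Math.\ Kyoto Univ.} {\bf 11} (1971), 155--167.
\end{thebibliography}
\end{document}
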